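# The index theorem for leafwise transversally elliptic operators on foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldare and Benameur defined an analytic index for leafwise $G$-transversally elliptic operators on a closed foliated manifold and proposed a topological candidate for it. We prove that the two are equal, for every compact Lie group $G$. We then express this index through Atiyah's index on the ambient manifold. It follows that all multiplicities lie in one finitely generated group and that every scalar index is a distribution on $G$. For an invariant transverse measure we compute this distribution by a leafwise Berline–Vergne formula.

## 1. Introduction

We keep the setting of [BB]. Let $(M,\mathcal F)$ be a closed foliated manifold with leafwise tangent bundle $F$, Hausdorff holonomy groupoid $\mathcal G$, and reduced algebra $A=C^*(M,\mathcal F)$. A compact Lie group $G$ acts by *holonomy diffeomorphisms*: there is a smooth groupoid morphism $(g,x)\mapsto\theta^g(x)\in\mathcal G_x^{gx}$ whose holonomy is the action of $g$ on local leaf spaces. For connected $G$, every leaf-preserving action has this property.

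Let $F_G^*\subset F^*$ be the set of covectors that annihilate the orbits. The analytic index of [BB] is a homomorphism
$$\operatorname{Ind}^{\mathcal F}:K^j_G(F^*_G)\to KK^j(C^*G,A)=\prod_{V\in\hat G}K_j(A),\qquad \sigma\mapsto (m_\sigma(V))_V .$$

### Previous results

- For a foliation with one leaf, this is Atiyah's index $\operatorname{Ind}^M$, which is a distribution on $G$ [A]. Berline–Vergne [BV] and Paradan–Vergne [PV] computed it in cohomology, and Kasparov [Ka] computed it in $KK$-theory.
- For leafwise *elliptic* operators there are the index theorems of Connes [C] and Connes–Skandalis [CS], with equivariant versions by Heitsch–Lazarov [HeL] and Benameur [Be]. See [AAS] for a recent derivation of Connes' theorem from the Connes–Skandalis theorem.
- For fibrations, Baldare [Ba] defined the index class and proved a Berline–Vergne formula.
- For general foliations, Baldare and Benameur [BB] proved compatibility with the Gysin maps of transverse embeddings and a reduction to tori. From an embedding of $M$ in a Euclidean representation $E$, they built a candidate $\operatorname{Ind}^{\mathcal F,\mathrm{top}}$. They identify it with $\operatorname{Ind}^{\mathcal F}$ only when $G$ is trivial or there is one leaf. To my knowledge the general equality has remained open.

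The candidate uses a Dirac element in $KK(C_0(T^*_GE)\rtimes G,\mathbb C)$ that computes Atiyah's index through the descent map $j^G$. The details of deriving this element from Kasparov's are deferred in [BB, §5.2]. We show that exactly one class has this property, so the candidate does not depend on how those details are supplied.

### New results

For each Riemannian $G$-manifold $Y$ we construct a class $D_Y\in KK(C_0(T^*_GY)\rtimes G,\mathbb C)$ with $\operatorname{Ind}^Y(x)=j^G(x)\otimes D_Y$. For an algebra $C$ with trivial action, put
$$\operatorname{Ind}^Y_C(x)=j^G(x)\otimes(D_Y\otimes 1_C),\qquad x\in K^G_j(C_0(T^*_GY)\otimes C).$$
A $G$-map $f:M\to Y$ that is an immersion on each leaf gives a map
$$f_!:K_G^j(F_G^*)\to K_j^G(C_0(T_G^*Y)\otimes A).$$
It is a Thom map followed by the inclusion of a transversal (§4).

**Theorem A (index theorem).** *For every such $f$,*
$$\operatorname{Ind}^{\mathcal F}=\operatorname{Ind}^Y_A\circ f_!.$$
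*For a Euclidean representation $E$, the class $D_E$ is the only one that computes Atiyah's index. Consequently $\operatorname{Ind}^{\mathcal F}=\operatorname{Ind}^{\mathcal F,\mathrm{top}}$, integrally and in both degrees.*

Fix an invariant metric on $M$ and let $\nu=F^\perp$. Since the orbits lie in leaves, $T_G^*M=F^*_G\times_M\nu^*$. Thus a class on $F_G^*$ and a class on $\nu^*$ have a product on $T_G^*M$.

**Theorem B (reduction to Atiyah's index).** *There is a class $\kappa\in K_0^G(C_0(\nu^*)\otimes A)$ such that $\operatorname{Ind}^{\mathcal F}(\sigma)=\operatorname{Ind}^M_A(\sigma\cdot\kappa)$ for all $\sigma$. Moreover:*

1. *One finitely generated subgroup of $K_*(A)$ contains $m_\sigma(V)$ for all $\sigma$ and $V$.*
2. *For every additive map $\tau:K_j(A)\to\mathbb C$ there is $\kappa_\tau\in K^j_G(\nu^*)\otimes\mathbb C$ such that, for all $\sigma\in K_G^j(F_G^*)$,*
$$\operatorname{Ind}_\tau(\sigma):=\sum_V\tau(m_\sigma(V))\,\chi_V=\operatorname{Ind}^M(\sigma\cdot\kappa_\tau).$$
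*In particular this series of characters converges to a distribution on $G$.*

Now let $\Lambda$ be a holonomy invariant transverse Radon measure. Write $\operatorname{Ind}_\Lambda$ for $\operatorname{Ind}_\tau$ when $\tau$ is Connes' trace. For $s\in G$, let $M^{[s]}$ be the union of the components of the fixed set $M^s$ that are transverse to $\mathcal F$.

Let $(F^*)^{[s]}$ be the part of $(F^*)^s$ over $M^{[s]}$. It is foliated by the cotangent bundles of the leaves of $M^{[s]}$, which are symplectically oriented. We write $\int^\Lambda$ for integration along these leaves followed by integration against $\Lambda$.

**Theorem C (measured index formula).** *For $\sigma\in K_G^0(F_G^*)$ and $s\in G$,*
$$\operatorname{Ind}_\Lambda(\sigma)(se^X)=\int^\Lambda_{(F^*)^{[s]}}\frac{\hat A(F^s)^2(X)\ \operatorname{ch}_s(\sigma)(X)\ \operatorname{Par}(\omega_F)(X)}{(2\pi i)^{\operatorname{rk}F^s}\,\det\!\big(1-se^{\Omega_{F/F^s}(X)}\big)}$$
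*as generalized functions of $X$ near $0$ in the centralizer $\mathfrak g(s)$.*

Here $\Omega$ is the equivariant curvature, $\omega_F$ is the leafwise Liouville form, and $\operatorname{Par}$ is the Paradan–Vergne form recalled in §7. For trivial $G$ this is Connes' measured index theorem. For one leaf it is the formula of [PV].

The proofs use the transversal of [CS] and asymptotic morphisms in the manner of [CH, Hi]. Besides the definition of the analytic index, we take one theorem from [BB], namely (2.3) below.

## 2. Conventions and quoted results

**Descent.** For a cycle with a $G$-invariant operator on a Hilbert module $\mathcal H$, the $V$-component of its class is the index of the operator on $(V^*\otimes\mathcal H)^G$. For a $G$-algebra $C$ and $x\in K^G_*(C)$, the $V$-component of $j^G(x)$ is the Green–Julg image of $V^*\otimes x$ in $K_*(C\rtimes G)$. On classes coming from $(C\otimes\operatorname{End}V)^G$, the Green–Julg map is induced by
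$$c\mapsto c\int_G u_g\otimes g_V\,dg,\tag{2.1}$$
where the $u_g$ are the canonical unitaries of the crossed product.

**Coefficient theorems.** For a second countable locally compact $G$-space $W$, the algebra $R=C_0(W)\rtimes G$ is separable and type I. Hence $E(R,\cdot)=KK(R,\cdot)$, and $R$ satisfies the universal coefficient theorem. There is also a Künneth sequence, natural for $KK$-morphisms in $C$ [Bl, §§23, 25]:
$$0\to K_*(R)\otimes K_*(C)\to K_*(R\otimes C)\to\operatorname{Tor}(K_*(R),K_*(C))\to0.\tag{2.2}$$

**Disc bundles.** Let $p:N\to M$ be an open disc bundle in a Euclidean $G$-vector bundle. Foliate it by $p^*\mathcal F$, with leafwise tangent bundle $F_N$. Write $\mathcal G_x$ for the arrows starting at $x$ and $r$ for the range map. The holonomy covers of the leaves of $N$ are
$$\tilde N_x=\{(w,\gamma)\in N\times\mathcal G_x: p(w)=r(\gamma)\},$$
with the action $g(w,\gamma)=(gw,\theta^g(r(\gamma))\gamma)$.

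Completing $C_c(N\times_M\mathcal G)$ gives a Hilbert $A$-module $\mathcal E_N$ with localizations $L^2(\tilde N_x)$ and a unitary $G$-action $U$. It is a Morita equivalence between $C^*(N,p^*\mathcal F)$ and $A$. We denote by $\operatorname{Ind}^N$ the analytic index of $N$ [BB, §3.2], transported to $A$ by $\mathcal E_N$.

The normal bundle of $F^*$ in $F_N^*$ is the pullback of the complexified vector bundle. Multiplication by its Bott complex defines
$$\zeta_!:K_G^j(F_G^*)\to K_G^j((F_N^*)_G).$$
The Gysin theorem [BB, Theorem 5.1], applied to the zero section, states that
$$\operatorname{Ind}^{\mathcal F}=\operatorname{Ind}^N\circ\,\zeta_!.\tag{2.3}$$

**The inner action.** For $N=M$ the $U_g$ are multipliers of $A$. Write $A_U$ for $A$ with the geometric action $\operatorname{Ad}U$, and $A$ when the action is trivial. As in [BB], we identify $K^G_*(C\otimes A_U)$ with $K_*^G(C\otimes A)$ through the equivariant Morita equivalence $\mathcal E_M$. Its descent is the isomorphism
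$$\Psi:(C\otimes A_U)\rtimes G\to(C\rtimes G)\otimes A,\qquad (c\otimes a)u_g\mapsto cu_g\otimes aU_g .$$

**Degree one.** The odd index is obtained from the even one by passing to $(M\times S^1,\mathcal F\times0)$. This tensors all our constructions with $C(S^1)$. Arguments with symbols therefore need only be given in degree zero.

## 3. The Dirac element

We treat two cases together:
$$(Q,T,\mathcal H,B)=(Y,\,T^*Y,\,L^2(Y),\,\mathbb C)\quad\text{or}\quad(N,\,F_N^*,\,\mathcal E_N,\,A).$$
Fix a basis $X_k$ of $\mathfrak g$. Let $\mu_k:T\to\mathbb R$ be evaluation on the vector field generated by $X_k$, and let $Z=Z_Q$ be the common zero set of the $\mu_k$. Let $\bar T$ be the fibrewise radial compactification of $T$, and $\bar Z$ the closure of $Z$ in it.

For a $C^*$-algebra $C$, let $\mathfrak Q(C)$ be the algebra of bounded continuous families $(c_t)_{0<t\le1}$ in $C$, modulo those that tend to zero as $t\to0$.

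Elements $a\in C_c^\infty(\bar T)$ are classical symbols of order zero. If $a$ is supported over a foliation chart with leaf coordinates $y$ and transverse coordinates $z$, put
$$\operatorname{Op}_t(a)=a(y,z,tD_y)\,\psi,$$
where $\psi$ is a cutoff in the chart, equal to $1$ near the projected support of $a$. Extend the definition by a partition of unity.

An operator supported in a chart acts on each holonomy cover as a direct sum over plaques. Its norm is therefore the supremum over $z$ of the norms on plaques, and the ordinary semiclassical calculus [Z, Chapters 4, 9, 14] applies with $z$ as a parameter. It shows that $\operatorname{Op}_t(a)$ is bounded and norm continuous in $t$. Up to $O(t)$, the map $\operatorname{Op}_t$ is independent of choices, multiplicative, $*$-preserving and equivariant.

We obtain an equivariant $*$-homomorphism
$$q:C_0(\bar T)\to\mathfrak Q(\mathcal L(\mathcal H)).$$
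It sends $C_0(T)$ into $\mathfrak Q(\mathcal K(\mathcal H))$, and functions on $Q$ to multiplication operators. Write $U(\varphi)=\int_G\varphi(g)U_g\,dg$.

**Lemma 3.1.** *If $a\in C_0(\bar T)$ vanishes on $\bar Z$, then $q(a)U(\varphi)=0$ for all $\varphi\in C^\infty(G)$.*

*Proof.* By density, take $a\in C_c^\infty(\bar T\setminus\bar Z)$. On its support, $|\mu(\xi)|\ge c(1+|\xi|)$ for some $c>0$. So $a_k=a\mu_k/|\mu|^2$ is a symbol of order $-1$, and $a=\sum a_k\mu_k$.

Let $L_k$ be the infinitesimal generator of $U$ along $X_k$. The differential operator $itL_k$ has semiclassical symbol $\mu_k$. The composition formula gives
$$\operatorname{Op}_t(a)U(\varphi)=it\sum_k\operatorname{Op}_t(a_k)L_kU(\varphi)+O(t).$$
Each $L_kU(\varphi)$ is bounded, since it is $U$ applied to a derivative of $\varphi$. The right side is therefore $O(t)$. ∎

By the Choi–Effros theorem, $q|_{C_0(T)}$ lifts to a family of completely positive contractions $q_t:C_0(T)\to\mathcal K(\mathcal H)$. Averaging over $G$ makes $q_t$ equivariant, and by dominated convergence it remains a lift. For $\Phi\in C(G,C_0(T))$ set
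$$\hat q_t(\Phi)=\int_G q_t(\Phi(g))\,U_g\,dg.\tag{3.1}$$
Dominated convergence also shows that this is asymptotically multiplicative. It thus defines a $*$-homomorphism $\hat q:C_0(T)\rtimes G\to\mathfrak Q(\mathcal K(\mathcal H))$.

By Lemma 3.1, $\hat q$ vanishes on $C_0(T\setminus Z)\rtimes G$, so it factors through $C_0(Z)\rtimes G$. Let
$$D_Q\in E(C_0(Z)\rtimes G,B)=KK(C_0(Z)\rtimes G,B)$$
be the resulting class.

**Proposition 3.2.** *For $x\in K^j_G(Z_Q)$ we have $\operatorname{Ind}^Q(x)=j^G(x)\otimes D_Q$.*

*Proof.* On both sides, the $V$-component for $x$ is the trivial component for $V^*\otimes x$. So it suffices to compare trivial components.

We recall a formula for the index. Let $P$ be an odd self-adjoint operator on a Hilbert module with grading $\Sigma$, with $P^2-1$ compact. Then $u(P)=-\exp(\pi iP)$ equals $1$ modulo compact operators, and $\Sigma u(P)$ is a self-adjoint involution. The index of $P$ is the relative class
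$$\big[\tfrac12(1+\Sigma)\big]-\big[\tfrac12(1+\Sigma u(P))\big].\tag{3.2}$$
This is the usual boundary map formula, with $\exp(\pi iP/2)$ as a unitary lift of $iP$.

We use the normal form of [A, Lemma 3.6] and [BB, §3.2], and embed the bundles in a trivial one. Then $x$ is represented by a cycle $(eC_0(Z,V),\sigma)$ in which:

- $V$ is a graded finite-dimensional representation, and $e:Q\to\operatorname{End}V$ is a smooth, even, equivariant projection;
- $\sigma=e\sigma e:\bar T\to\operatorname{End}V$ is smooth, odd, self-adjoint and equivariant, with $\sigma^2=e$ on $\bar Z\setminus Z$;
- outside a compact subset of $Q$, the functions $e$ and $\sigma$ are constants $e_\infty$ and $\sigma_\infty$, with $\sigma_\infty^2=e_\infty$.

Thus $x$ is given by (3.2) with $P=\sigma|_Z$.

Let $P_t$ be the $G$-average of $e\big(\sigma_\infty+\operatorname{Re}\operatorname{Op}_t(\sigma-\sigma_\infty)\big)e$. Each $P_t$ is an invariant pseudodifferential operator with principal symbol $\sigma|_{\bar T\setminus T}$, and it equals $\sigma_\infty$ outside a compact set. By definition, the trivial component of $\operatorname{Ind}^Q(x)$ is the index of $P_t$ on $(e(\mathcal H\otimes V))^G$, for any $t$.

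Quantizing and then restricting to invariant vectors gives a unital $*$-homomorphism
$$(C_0(\bar T)^+\otimes\operatorname{End}V)^G\to\mathfrak Q\big(\mathcal L((\mathcal H\otimes V)^G)\big).$$
The projection onto invariant vectors has matrix entries of the form $U(\varphi)$. By Lemma 3.1, the homomorphism therefore factors through restriction to $\bar Z$. It sends $e$ to $e$ and $\sigma|_{\bar Z}$ to $(P_t)$. On the ideal $(C_0(Z)\otimes\operatorname{End}V)^G$, it is (2.1) followed by $\hat q$.

It follows that $\hat q$ carries the Green–Julg image of (3.2) for $\sigma|_Z$ to (3.2) for $P_t$. This is the required equality. ∎

With $[u(P)]\in K_1$ in place of (3.2), the same proof applies to the ungraded operators of [BB]. Their index therefore agrees with the one defined by suspension.

## 4. The index theorem

### The map $f_!$

Let $f:M\to Y$ be an equivariant leafwise immersion. Let $N$ be a disc bundle in the orthogonal complement of $df(F)$ in $f^*TY$, and put
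$$h:N\to Y,\qquad h(w)=\exp_{f(p(w))}w .$$
We also write $h$ for the induced maps $\tilde N_x\to Y$.

The leafwise differential of $h$ is invertible along the zero section. Apply the inverse function theorem with parameters in finitely many foliation charts. If the radius of $N$ and $\delta>0$ are small enough, then $h$ is a local diffeomorphism on each leaf, and
$$(w,\gamma)\ne(w',\gamma')\text{ in }\tilde N_x,\quad h(w)=h(w')\quad\Longrightarrow\quad d(\gamma,\gamma')\ge4\delta.\tag{4.1}$$
Give the leaves of $N$ the metric pulled back from $Y$. We have $F_N^*=h^*T^*Y$ and, by equivariance, $Z_N=h^*Z_Y$.

Take $\delta$ smaller than the leafwise injectivity radius of $M$. Fix a smooth function $\chi_0\ge0$ on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,\delta)$. For $n=(w,\gamma)\in\tilde N_x$, let $\rho_n\in L^2(\mathcal G_x)$ be $\chi_0(d(\gamma,\cdot))$ divided by its norm. These vectors are compatible with $G$ and with right translations in $\mathcal G$. By (4.1), the $\rho_n$ with $h(n)=y$ have disjoint supports, so they are orthonormal.

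For a locally compact $G$-space $W\to Y$, define $\epsilon_W:C_0(h^*W)\to C_0(W)\otimes A_U$ as follows. At a point $\eta\in W$ over $y$, it acts on $L^2(\mathcal G_x)$ by
$$\epsilon_W(a)(\eta)=\sum_{n=(w,\gamma)\in\tilde N_x,\ h(n)=y}a(w,\eta)\,|\rho_n\rangle\langle\rho_n|.\tag{4.2}$$
For compactly supported $a$, the kernel of this family lies in $C_c(W\times\mathcal G)$. By orthonormality, $\epsilon_W$ is an equivariant $*$-homomorphism. It commutes with restriction to closed invariant subsets of $W$. We set
$$f_!=(\epsilon_{Z_Y})_*\circ\zeta_! .$$

Suppose that $f$ is an isometric embedding into $E$. Then $h^*T^*E=N\times E$ is the transversal $\mathcal A\subset M\times TE$ of [BB, §5.2]. The space $Z_N$ is their $\mathcal A_G$, and $\zeta_!$ is their Thom map. Formula (4.2) is the rank-one corner embedding into the algebra of a tube of plaques around the transversal, followed by extension by zero. This is their Morita extension map. Hence $\operatorname{Ind}^E_A\circ f_!$ is their topological index, with $D_E$ as the Dirac element.

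### Comparing the quantizations on $N$ and $Y$

Define $J:L^2(\tilde N_x)\to L^2(Y,L^2(\mathcal G_x))$ by
$$(Ju)(y)=\sum_{h(n)=y}u(n)\rho_n,\qquad\text{so that}\qquad (J^*v)(n)=\langle\rho_n,v(h(n))\rangle .$$
Since $h$ is a local isometry, orthonormality shows that $J$ is an isometry. These maps commute with $G$ and with right translations, and they send $C_c(N\times_M\mathcal G)$ into $C_c(Y\times\mathcal G)$. They therefore form an equivariant isometry of Hilbert modules $\mathcal E_N\to L^2(Y)\otimes A$.

The induced homomorphism
$$\operatorname{Ad}J:\mathcal K(\mathcal E_N)\to\mathcal K(L^2(Y))\otimes A$$
represents the Morita class of $\mathcal E_N$, because its essential submodule is $J\mathcal E_N$.

**Lemma 4.1.** *For $a\in C_0(F_N^*)$,*
$$\lim_{t\to0}\big\|(q^Y_t\otimes\mathrm{id})(\epsilon_{T^*Y}(a))-Jq_t^N(a)J^*\big\|=0 .$$

*Proof.* The manifold $N$ has foliation charts $O\times S$ in which $O\subset Y$ is a coordinate ball and $h$ is the projection to $O$. Both terms are linear and contractive in $a$. So we may take $a(w,\eta)=\phi(w)c(\eta)$, where $\phi\in C_c^\infty(O\times S)$ and the fibrewise Fourier transform of $c$ lies in $C_c^\infty(TO)$.

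For small $t$, the operator $\operatorname{Op}^Y_t(c)$ has a kernel $k_t(y,y')$ that is bounded by $Ct^{-\dim Y}$ and supported where $d(y,y')\le Ct$. On each plaque, $\operatorname{Op}_t^N(a)$ has kernel $\phi\,k_t$.

We have $\epsilon_{T^*Y}(a)=\epsilon_Y(\phi)(c\otimes1)$. As a multiplication operator, $\epsilon_Y(\phi)$ equals $J\phi J^*$. Approximating $\epsilon_Y(\phi)$ by sums of elementary tensors gives
$$(q^Y_t\otimes\mathrm{id})(\epsilon_{T^*Y}(a))=J\phi J^*(\operatorname{Op}^Y_t(c)\otimes1)+o(1).$$
It remains to show that
$$R_t=\phi J^*(\operatorname{Op}^Y_t(c)\otimes1)-\operatorname{Op}^N_t(a)J^*$$
tends to zero, uniformly in $x$.

For $n$ in a lifted plaque, let $n'$ be the point of the same plaque over $y'$. Then
$$(R_tv)(n)=\phi(n)\int_Ok_t(h(n),y')\,\langle\rho_n-\rho_{n'},v(y')\rangle\,dy'.$$
On the support of the integrand, $\|\rho_n-\rho_{n'}\|\le Ct$. For small $t$, this difference is supported in the $2\delta$-ball $B_{n'}\subset\mathcal G_x$ about the centre of $\rho_{n'}$. The inner product is therefore at most $Ct\,m(n')$ in absolute value, where $m(n')=\|1_{B_{n'}}v(h(n'))\|$.

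By (4.1), the balls $B_{n'}$ with $h(n')=y'$ are disjoint. Hence
$$\int_{\tilde N_x}m^2=\int_Y\sum_{h(n')=y'}\|1_{B_{n'}}v(y')\|^2\,dy'\le\|v\|^2 .$$
Schur's test on each plaque now gives $\|R_t\|\le C't$, with $C'$ independent of $x$. ∎

**Proof of the formula in Theorem A.** The asymptotic morphism $(\hat q^Y\otimes\mathrm{id})\circ\Psi\circ(\epsilon_{T^*Y}\rtimes G)$ sends $\Phi\in C(G,C_0(F_N^*))$ to
$$\int_G(q_t^Y\otimes\mathrm{id})\big(\epsilon_{T^*Y}(\Phi(g))\big)\,(U^Y_g\otimes U_g)\,dg .$$
By Lemma 4.1, equivariance of $J$ and dominated convergence, this is $J\hat q^N_t(\Phi)J^*+o(1)$. Both asymptotic morphisms factor through $C_0(Z_N)\rtimes G$. Therefore
$$j^G[\epsilon_{Z_Y}]\otimes[\Psi]\otimes(D_Y\otimes1_A)=D_N .$$
By (2.3), Proposition 3.2 and functoriality of descent,
$$\operatorname{Ind}^{\mathcal F}(\sigma)=j^G(\zeta_!\sigma)\otimes D_N=j^G(f_!\sigma)\otimes(D_Y\otimes1_A).\qquad∎$$

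## 5. Uniqueness of the Dirac element

**Proposition 5.1.** *For every compact Lie group $G$ and every Euclidean representation $E$, we have $K^1_G(T_G^*E)=0$.*

This completes the proof of Theorem A. Indeed, the universal coefficient theorem then gives
$$KK(C_0(T_G^*E)\rtimes G,\mathbb C)=\operatorname{Hom}(K^0_G(T^*_GE),\mathbb Z).$$
A class that computes Atiyah's index must correspond to the multiplicity of the trivial representation, so it equals $D_E$.

For tori the proposition is in [DPV]. We use Kirwan's stratification and the $K$-theoretic Atiyah–Bott argument of [HL]. We repeat that argument because our groups may be disconnected and our level sets singular. On noncompact strata we use representable equivariant $K$-theory.

*Proof.* Let a compact Lie group $H$ act linearly and unitarily on a complex projective space $\mathbb P$. Let $\phi:\mathbb P\to\mathfrak h^*\cong\mathfrak h$ be an equivariant moment map for a multiple of the Fubini–Study form. We need the following facts from [Ki, §§3–6] and [Le].

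- The critical set of $|\phi|^2$ is a finite disjoint union of sets $C_\beta=H\times_{H_\beta}(\mathbb P^\beta\cap\phi^{-1}(\beta))$.
- Their stable sets $S_\beta$ are locally closed complex submanifolds that partition $\mathbb P$. When they are ordered by $|\beta|$, every initial union is open.
- Each $S_\beta$ equivariantly deformation retracts onto $C_\beta$.
- Along $\mathbb P^\beta\cap\phi^{-1}(\beta)$, the element $\beta$ acts on the normal bundle of $S_\beta$ with nonzero weights of one sign.

For disconnected $H$, apply these facts to its identity component and use that $|\phi|^2$ and its gradient flow are $H$-invariant.

*Step 1: $K^1_H(\phi^{-1}(0))=0$.* The closure of $\exp(\mathbb R\beta)$ is a central torus of $H_\beta$ that acts trivially on $\mathbb P^\beta$. Hence $K_H^*(S_\beta)=K^*_{H_\beta}(\mathbb P^\beta\cap\phi^{-1}(\beta))$ is a direct sum of weight spaces for $\beta$.

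The Euler class of the normal bundle is $1$ plus terms whose weights are nonzero and of one sign. Looking at the extreme weight of an element shows that multiplication by this class is injective. So the Gysin sequence for attaching each stratum splits into short exact sequences.

It follows that $K_H^*(\mathbb P)\to K_H^*(S_0)=K_H^*(\phi^{-1}(0))$ is onto. Finally, $K_H^1(\mathbb P)=0$ by the projective bundle theorem.

*Step 2.* Put $V=E\otimes\mathbb C$ and $\langle\mu(v),X\rangle=-i\langle v,Xv\rangle$. Then $T^*_GE$ is the cone $Z=\mu^{-1}(0)$. Let $\mathbb B$ and $\mathbb S$ be the closed unit ball and the unit sphere of $V$. Lift the strata of $\mathbb P(V)$ to strata $\hat S_\beta$ of $\mathbb S$. Their normal bundles are complex, and $\hat S_0$ is equivariantly homotopy equivalent to $\mathbb S\cap Z$.

For $\beta\ne0$, the stratum $\hat S_\beta$ is equivariantly homotopy equivalent to $G\times_{G_\beta}R_\beta$, where
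$$R_\beta=\{v\in V_\beta:\mu(v)=\beta\},\qquad V_\beta=\ker(\beta-i|\beta|^2).$$
On $V_\beta$ we have $\mu(v)\in\mathfrak g_\beta$ and $\langle\mu(v),\beta\rangle=|\beta|^2|v|^2$. Thus $v\mapsto[v:1]$ identifies $R_\beta$ with the zero level in $\mathbb P(V_\beta\oplus\mathbb C)$ of the $G_\beta$-moment map
$$[v:z]\mapsto\frac{2\mu(v)}{|v|^2+|z|^2}-\beta .$$
By Step 1, $K_G^1(\hat S_\beta)=0$.

The Thom isomorphism and induction over the strata give $K_G^1(\mathbb S,\mathbb S\cap Z)=0$. Also $K^1_G(\mathbb B,\mathbb S)=0$ by Bott periodicity. The sequence of the triple gives $K_G^1(\mathbb B,\mathbb S\cap Z)=0$. Since $\mathbb B$ and $\mathbb B\cap Z$ are both equivariantly contractible,
$$K^1_G(Z)=K_G^1(\mathbb B\cap Z,\mathbb S\cap Z)=K_G^1(\mathbb B,\mathbb S\cap Z)=0.\qquad∎$$

## 6. Proof of Theorem B

Apply §4 to $Y=M$ and $f=\mathrm{id}$. Then $N$ is a disc bundle in $\nu$, and $h=\exp$.

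Choose an invariant metric connection that preserves $TM=F\oplus\nu$. Parallel transport along $t\mapsto\exp(tw)$ identifies $F_N^*=h^*T^*M$ with $p^*(F^*\oplus\nu^*)$. We write its points as $(w,\xi,\eta)$. In particular, $h^*\nu^*$ becomes a neighbourhood of the zero section in $\nu\otimes\mathbb C$, so it carries the Bott class $\mathbf b\in K^0_G(h^*\nu^*)$. Define
$$\kappa=(\epsilon_{\nu^*})_*\mathbf b .$$

Let $\pi_t:F_N^*\to F^*$ send $(w,\xi,\eta)$ to the parallel transport of $\xi$ to $\exp(tw)$. Represent $\sigma$ by a symbol on $F^*$. By definition, $\zeta_!\sigma$ is the restriction to $Z_N$ of the product complex $\pi_0^*\sigma\cdot\mathbf b$.

The complexes $\pi_t^*\sigma\cdot\mathbf b$ all have the same support, $\{w=0,\ \eta=0,\ \xi\in\operatorname{supp}\sigma\}$, and it meets $Z_N$ in a compact set. So we may replace $\pi_0$ by $\pi_1$.

Now $Z_N=\pi_1^{-1}(F_G^*)$ is the fibre product of $F_G^*$ and $h^*\nu^*$, where the latter maps to $M$ through $h$. We have just shown that $\zeta_!\sigma$ is the restriction of the external product $\sigma\boxtimes\mathbf b$ to this fibre product. Since (4.2) commutes with restriction, $f_!\sigma$ is the restriction of $\sigma\boxtimes\kappa$ to $F_G^*\times_M\nu^*$. That is, $f_!\sigma=\sigma\cdot\kappa$. Theorem A gives the first assertion.

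*Proof of (1).* Use (2.2) with $R=C_0(\nu^*)\rtimes G$. Since Tor commutes with direct limits, the image of $\kappa$ in the Tor term comes from a finitely generated graded subgroup $\Gamma\subset K_*(A)$.

Choose a separable commutative algebra $C$ with $K_*(C)\cong\Gamma$. By the universal coefficient theorem, some $c\in KK(C,A)$ induces the inclusion of $\Gamma$. By naturality of (2.2),
$$\kappa=c_*\kappa'+\sum_l\kappa_l\otimes a_l$$
for some $\kappa'\in K_0^G(C_0(\nu^*)\otimes C)$ and finitely many $\kappa_l\in K_G^*(\nu^*)$ and $a_l\in K_*(A)$. Therefore
$$\operatorname{Ind}^{\mathcal F}(\sigma)=c_*\operatorname{Ind}^M_C(\sigma\cdot\kappa')+\sum_l\operatorname{Ind}^M(\sigma\cdot\kappa_l)\otimes a_l .$$
Every multiplicity lies in $\Gamma+\sum\mathbb Za_l$.

*Proof of (2).* The Tor term is a torsion group. So, with new classes $\kappa_l$ and $a_l$, there is an integer $n\ge1$ such that
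$$n\kappa=\sum_l\kappa_l\otimes a_l,\qquad \deg\kappa_l=\deg a_l.\tag{6.1}$$
Then $n\operatorname{Ind}^{\mathcal F}(\sigma)=\sum\operatorname{Ind}^M(\sigma\cdot\kappa_l)\otimes a_l$. The terms with $\deg a_l\neq j$ vanish, because $KK^1(C^*G,\mathbb C)=0$. Take
$$\kappa_\tau=\frac1n\sum_{\deg a_l=j}\tau(a_l)\,\kappa_l.$$
Each $\operatorname{Ind}^M(\sigma\cdot\kappa_l)$ is a distribution by [A]. ∎

## 7. Proof of Theorem C

### The formula on the ambient manifold

We use the orientations and normalizations of [PV], and write $d_{\mathfrak g}=d-\iota_X$. For a real $G$-bundle $R$ on $M$, define on $M^s$ the multiplicative class
$$\mathsf A_s(R)=(2\pi i)^{-\operatorname{rk}R^s}\,\hat A(R^s)^2\,\det\big(1-se^{\Omega_{R/R^s}}\big)^{-1}.$$
For an invariant one-form $\omega$, take an invariant cutoff $\chi$ equal to $1$ near the set where $\omega$ annihilates the orbits. Put
$$\operatorname{Par}(\omega)=\chi-i\,d\chi\wedge\omega\int_0^\infty e^{it\,d_{\mathfrak g}\omega}\,dt.$$
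This is a closed equivariant form with generalized coefficients.

The Paradan–Vergne theorem [PV] states that, for the Liouville form $\omega$ and $x\in K^0_G(T_G^*M)$,
$$\operatorname{Ind}^M(x)(se^X)=\int_{T^*M^s}\mathsf A_s(TM)\operatorname{ch}_s(x)\operatorname{Par}(\omega).\tag{7.1}$$
Here $\operatorname{ch}_s(x)$ is supported near the support of a symbol for $x$, and $\chi$ is chosen so that the integrand has compact support. This Chern character with supports is multiplicative [PV2].

Let $\omega_F$ be the restriction of $\omega$ to $F^*\subset T^*M$. The integrand of Theorem C is
$$I_s(\sigma)=\mathsf A_s(F)\operatorname{ch}_s(\sigma)\operatorname{Par}(\omega_F).$$
On $T^*M$, the form $\omega$ and the pullback of $\omega_F$ agree on the generating vector fields. We can therefore form $\operatorname{Par}$ for their linear interpolation on $T^*M^s\times[0,1]$, with one cutoff pulled back from $F^*$. By Stokes' theorem, (7.1) and Theorem B,
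$$\operatorname{Ind}_\tau(\sigma)(se^X)=\int_{T^*M^s}I_s(\sigma)\,\mathsf A_s(\nu)\operatorname{ch}_s(\kappa_\tau).\tag{7.2}$$
This holds for every additive $\tau:K_0(A)\to\mathbb C$. It remains to compute $\operatorname{ch}_s(\kappa_\tau)$ when $\tau$ is the trace of $\Lambda$.

### The Chern character of $\kappa_\tau$

For $x\in M^s$, the holonomy of $\theta^s(x)$ is the action of $s$ on the transversal $\exp_x(\nu_x)$. This action is linear in exponential coordinates. Hence
$$\theta^s(x)=1\iff s\text{ acts trivially on }\nu_x\iff x\in M^{[s]}.\tag{7.3}$$

Put $W=\nu^*$ and $W'=h^*W$. Foliate $W'$ by pulling back $\mathcal F$ through $p$. The map $h:W'\to W$ is a local diffeomorphism on leaves, and its fibres are transversals. Let $W'^{[s]}$ be the part of $W'$ that lies over $M^{[s]}$ under $p$.

For a compactly supported form $c$ on $W'^{[s]}$, define a form $h_*^\Lambda c$ on $W^s$ by restricting $c$ to the leaves and integrating over the fibres of $h$. In a product chart, $h_*^\Lambda c=\int c(\cdot,z)\,d\Lambda(z)$.

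**Lemma 7.1.** *In the compactly supported equivariant cohomology of $W^s$,*
$$\operatorname{ch}_s(\kappa_\tau)=h_*^\Lambda\big(\operatorname{ch}_s(\mathbf b)|_{W'^{[s]}}\big).$$

*Proof.* We define a Chern–Weil map using the trace (compare [Sc] for the non-equivariant case) and evaluate it on $\kappa$ in two ways.

*Step 1: the Chern–Weil map.* Let $(\mathcal M,\tau)$ be Connes' semifinite von Neumann algebra of random operators on the spaces $L^2(\mathcal G_x)$ [C]. In $M_2(\mathcal M)$, write $U_g$ for $\operatorname{diag}(U_g,1)$.

Let $\mathcal D$ be the Fréchet algebra of trace-class elements $a\in M_2(\mathcal M)$ for which $(g,g')\mapsto U_gaU_{g'}$ is smooth in the norm $\|a\|+\tau(|a|)$. It contains $M_2(C_c^\infty(\mathcal G))$, and its second corner is the whole trace ideal. Since $\mathcal D\,M_2(\mathcal M)\,\mathcal D\subset\mathcal D$, it is holomorphically closed in its norm closure $\mathcal B$. The corner maps $A_U\to\mathcal B\leftarrow A$ factor through the linking algebra of $\mathcal E_M$, so they respect the identification of $K$-groups in §2.

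Distributions on $G$ act as multipliers of $\mathcal D$ through $U$. Form the algebra $\mathcal D\oplus C^{-\infty}(G)$, which contains $U_g$ and the generators $L_X$. Extending $\tau$ by zero on the second summand gives a trace on it.

Let $e:W\to\mathcal D^+\otimes\operatorname{End}V$ be a smooth equivariant projection, equal to a constant $e_\infty$ outside a compact set. Let $\nabla=d+\alpha$, where $\alpha$ is an invariant, compactly supported, $\mathcal D$-valued one-form. The connection $e\nabla e+(1-e)\nabla(1-e)$ has equivariant curvature $\Omega_e(X)=L_X+R(X)$, with $R$ valued in $\mathcal D^+\otimes\operatorname{End}V$. Its exponential is
$$\exp\Omega_e=\Big(\sum_{k\ge0}\int_{0\le t_1\le\dots\le t_k\le1}R_{t_1}\cdots R_{t_k}\,dt\Big)U_{\exp X},\qquad R_t=\operatorname{Ad}(U_{\exp tX})R .$$
The simplices have volume $1/k!$, so the series converges with all derivatives on $W\times\mathfrak g$. On $W^s$ put
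$$c(e,\nabla)=(\tau\otimes\operatorname{Tr})\big((U_s\otimes s_V)\,e\exp\Omega_e\big).$$

The Bianchi identity and the trace property show that this form is equivariantly closed. Applying this on $W\times[0,1]$ shows that a change of $\alpha$, or a smooth homotopy of $e$, changes $c(e,\nabla)-c(e_\infty,\nabla)$ by the differential of a compactly supported form. By holomorphic closedness, smooth projections and smooth homotopies compute $K$-theory. These differences therefore define an additive map $\operatorname{ch}^\Lambda_s$ on $K_0^G(C_0(W)\otimes\mathcal B)$.

*Step 2: $\operatorname{ch}_s^\Lambda(\kappa)=\operatorname{ch}_s(\kappa_\tau)$.* Use (6.1) in the second corner, where $G$ acts trivially. For even $a_l$, evaluating $c$ on tensor products of projections gives
$$\operatorname{ch}_s^\Lambda(\kappa_l\otimes a_l)=\tau(a_l)\operatorname{ch}_s(\kappa_l).$$
The second corner of $\mathcal B$ is a closed ideal of $\mathcal M$. Its $K_1$ vanishes, because a unitary congruent to $1$ modulo this ideal has a Borel logarithm in the ideal. So the terms with odd $a_l$ contribute nothing.

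*Step 3: direct evaluation.* Write $\mathbf b=[b]-[b_\infty]$, where $b:W'\to\operatorname{End}V$ is a smooth equivariant projection, equal to $b_\infty$ outside a compact set. In the first corner,
$$\kappa=[e]-[b_\infty],\qquad e=b_\infty+\epsilon_W(b-b_\infty).$$

Along the local sheets of $h$, the $\rho_n$ are smooth local functions on $W$. Choose a real invariant function $\psi\in C_c^\infty(W')$, equal to $1$ near the support of $b-b_\infty$. Take
$$\alpha=\sum_n\psi(n)\big(|\rho_n\rangle\langle d\rho_n|-|d\rho_n\rangle\langle\rho_n|\big).$$
The $\rho_n$ are real unit vectors with disjoint supports. Hence $\nabla$ is unitary, and $\nabla\rho_n=0$ where $\psi(n)=1$. Each $\rho_n$ is also an infinitesimally invariant local section. So the equivariant curvature of $\nabla$ annihilates $\rho_n$ wherever $\psi=1$ near $n$.

Locally, $L^2(\mathcal G_x)\otimes V$ therefore splits compatibly with $\nabla$ and the infinitesimal action. There is one summand $\rho_n\otimes V$, with the trivial connection, for each sheet that meets $\operatorname{supp}(b-b_\infty)$. On that summand $e=b$, and on the complement of these summands $e=b_\infty$. Consequently
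$$e\exp\Omega_e-b_\infty\exp\Omega_{b_\infty}=\epsilon_W\big(b\exp\Omega_b-b_\infty e^{X_V}\big),\tag{7.4}$$
where $\Omega_b$ is formed with the trivial connection on $W'\times V$, and (4.2) is applied to forms sheet by sheet.

By holonomy invariance of $\Lambda$, the trace of $U_s\epsilon_W(\cdot)$ at a point of $W^s$ can be computed on the transversal over that point. It is the $\Lambda$-integral of the diagonal entries in the orthonormal family $(\rho_n)$, taken at the points $n=(w,1_{p(w)})$.

The operator $U_s$ permutes this family. It fixes $\rho_n$ exactly when $sw=w$ and $\theta^s(p(w))=1$. By (7.3), this means $p(w)\in M^{[s]}$. Multiplying (7.4) by $U_s\otimes s_V$ and taking the trace gives
$$\operatorname{ch}_s^\Lambda(\kappa)=h_*^\Lambda\big(\operatorname{ch}_s(\mathbf b)|_{W'^{[s]}}\big).\qquad∎$$

### End of the proof

Let $(F_N^*)^{[s]}$ be the part of $(F_N^*)^s$ over $M^{[s]}$. Its map to $T^*M^s$ is a local symplectomorphism on each leaf. By (7.2), Lemma 7.1 and Fubini's theorem,
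$$\operatorname{Ind}_\Lambda(\sigma)(se^X)=\int^\Lambda_{(F_N^*)^{[s]}}\pi_1^*\big(I_s(\sigma)\mathsf A_s(\nu)\big)\operatorname{ch}_s(\mathbf b).$$

The current $\int^\Lambda$ vanishes on $d_{\mathfrak g}c$ for every compactly supported form $c$. For the term $dc$, this follows from holonomy invariance. For the term $\iota_Xc$, it holds because the orbits are tangent to the leaves.

The maps $\pi_t$ preserve $|\xi|$, and $\operatorname{ch}_s(\mathbf b)$ has compact support in $(w,\eta)$. So the transgression of the integrand along $\pi_t$ has compact support, and we may replace $\pi_1$ by $\pi_0$.

The fibres of $\pi_0$ lie in leaves, and $s$ acts trivially on $\nu$ over $M^{[s]}$. By the formula for the Chern character of the Bott class [MQ, PV], the fibre integral of $\operatorname{ch}_s(\mathbf b)$ is cohomologous to
$$(2\pi i)^{\operatorname{rk}\nu}\hat A(\nu)^{-2}=\mathsf A_s(\nu)^{-1}.$$
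What remains is $\int^\Lambda_{(F^*)^{[s]}}I_s(\sigma)$. This proves Theorem C. ∎

**Example.** The restriction to $M^{[s]}$ is necessary. Foliate a connected $M$ by an effective, locally free circle action. Let $\Lambda$ be the counting measure of an orbit with stabilizer $\mathbb Z/k$, and let $\sigma$ be the symbol of the zero operator from functions to the zero bundle.

Every character occurs once on the $k$-fold holonomy cover of that orbit, so $\operatorname{Ind}_\Lambda(\sigma)=\frac1k\delta_1$. Atiyah's index on the orbit itself is $\frac1k\sum_{s^k=1}\delta_s$. The terms with $s\ne1$ come from fixed components that are not transverse to $\mathcal F$, and Theorem C omits them.
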